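\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sm}{\mathfrak{S}_m}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\BR}{\underline{R}}
\newcommand{\AR}{\widetilde{R}}
\newcommand{\Ri}{R^{\mathrm{inv}}}
\newcommand{\BRi}{\underline{R}^{\mathrm{inv}}}

\title[Invariant decompositions of Kronecker powers]{Equations of secant varieties
and invariant decompositions of Kronecker powers}
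\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every tensor $T$, we determine the exponential growth rate of the shortest
decompositions of $T^{\boxtimes m}$ that are invariant under permuting the $m$
copies of $T$. It is given by an entropy formula in the polynomials that do not
vanish at $T$. For a general $n\times n\times n$ tensor the rate is at least
$n^2/17$, which is optimal up to the constant. Thus the invariant form of
Strassen's asymptotic rank conjecture fails with the largest possible exponent.
It also fails for every concise tensor that is not of minimal border rank. The
proof replaces determinantal equations by hypersurfaces of high multiplicity
along the Segre variety, which are not subject to the cactus barrier.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix $p\geq 3$ and complex vector spaces $V_1,\dots,V_p$ of dimensions
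$n_1,\dots,n_p$. Put $W=V_1\otimes\cdots\otimes V_p$ and $N=\dim W$. We write
$X\subset W$ for the cone of tensors of rank at most one, and $\sigma_r$ for the
closure of the set of sums of $r$ elements of $X$. The \defi{border rank}
$\BR(T)$ is the least $r$ with $T\in\sigma_r$. The \defi{Kronecker power}
$T^{\boxtimes m}$ is $T^{\otimes m}$, regarded as a tensor of order $p$ through
the identification
\begin{equation}\label{eq:ident}
W^{\otimes m}=V_1^{\otimes m}\otimes\cdots\otimes V_p^{\otimes m},
\end{equation}
and the \defi{asymptotic rank} is $\AR(T)=\lim_m\BR(T^{\boxtimes m})^{1/m}$.
The asymptotic rank of $2\times 2$ matrix multiplication is $2^\omega$, where
$\omega$ is the exponent of matrix multiplication.

Strassen's asymptotic rank conjecture~\cite{str94}, in its extended
form~\cite{km}, predicts that $\AR(T)=n$ for every concise $n\times n\times n$
tensor, that is, for every one whose three flattenings have rank~$n$. It would
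imply $\omega=2$, and it would refute the set cover conjecture~\cite{bk}.
Strassen proved that $\AR(T)\leq n^{2\omega/3}$~\cite{str88}; see~\cite{al} for
refinements. The recent bound $\omega\leq 9/4$~\cite{openai,dlsw} turns this
into $n^{3/2}$. By comparison, a general tensor has rank about
$n^2/3$~\cite{lickteig}.

Lower bounds on border rank come from equations of $\sigma_r$. For a tensor in
$\CC^3\otimes\CC^n\otimes\CC^n$ with slices $A_1,A_2,A_3$, the basic ones are the
minors of the matrices
\begin{equation}\label{eq:psi}
\psi_0=\begin{pmatrix}A_1&A_2&A_3\end{pmatrix}
\qquad\text{and}\qquad
\psi_1=\begin{pmatrix}0&A_3&-A_2\\-A_3&0&A_1\\A_2&-A_1&0\end{pmatrix}.
\end{equation}
For symmetric slices, Cartwright, Erman and Oeding~\cite{ceo} showed that the
minors of $\psi_0$ and the Pfaffians of $\psi_1$ generate the ideals of the first
five secant varieties of the Segre--Veronese variety. Two obstacles separate
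such equations from the asymptotic problem. First, apart from ordinary
flattenings, the bounds that they give are not multiplicative under Kronecker
products; compare~\cite{cglv}. Second, comparing ranks of matrices of linear
forms cannot prove a superlinear bound for $n\times n\times n$
tensors~\cite{egow}, because it does not distinguish finite sets from finite
schemes. This is the \defi{cactus barrier}~\cite{buc}. Recent work passes the
limits of such matrices~\cite{dm,lovitz}, but with bounds that are still linear
in~$n$.

We remove both obstacles for decompositions that keep the symmetry common to all
Kronecker powers. The symmetric group $\Sm$ acts on~\eqref{eq:ident}, fixes
$T^{\boxtimes m}$, and preserves the Segre variety
$\PP(V_1^{\otimes m})\times\cdots\times\PP(V_p^{\otimes m})$. The
\defi{invariant rank} $\Ri_m(T)$ is the least size of an $\Sm$-stable set of
points of this variety whose span contains $T^{\boxtimes m}$. The
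\defi{invariant border rank} $\BRi_m(T)$ is the least $r$ such that
$T^{\boxtimes m}$ is a limit of tensors lying in spans of stable sets of size at
most~$r$. The $m$th power of a decomposition of $T$ is invariant, so these
notions cover recursive algorithms such as Strassen's.

The growth of these numbers is governed by polynomials on the fixed space $W$.
Given a nonzero form $\Phi$ of degree $D\geq1$ on $W$, expand
$\Phi(t_1x_1+\dots+t_sx_s)$ for $x_j\in X$. Let $h(\Phi)$ be the least Shannon
entropy of $\alpha/D$, taken over all monomials $t^\alpha$ that appear in such
expansions, and set
\[
E(T)=\sup\{e^{h(\Phi)}\mid \Phi(T)\neq0\}.
\]
The following statement is contained in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:intro}
For every nonzero tensor $T$,
\[
\lim_{m\to\infty}\Ri_m(T)^{1/m}=\lim_{m\to\infty}\BRi_m(T)^{1/m}=E(T).
\]
For $T\in\CC^n\otimes\CC^n\otimes\CC^n$, this limit has the following properties.
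\begin{enumerate}
\item If $T$ is general, then $E(T)\geq n^2/17$. Some $T$ with entries in
$\{0,1\}$ has $E(T)\geq n^2/34$.
\item If $T$ is concise, then $E(T)=n$ if and only if $\BR(T)=n$.
\end{enumerate}
\end{thm}

So the exponent for invariant decompositions is exactly $2$, while the exponent
for arbitrary decompositions is at most $3/2$ and is conjectured to be~$1$. Any
decomposition that saves a power of $n$ over the generic rank must break the
symmetry between the copies of $T$. By the second assertion, symmetry must also
be broken in every case of Strassen's conjecture that is not already settled by
border rank. We stress that the lower bounds concern invariant decompositions,
and that they do not decide the conjecture itself.

The lower bound lies beyond the cactus barrier by a power, even among invariant
objects. Indeed, $T^{\boxtimes m}$ is always in the span of an $\Sm$-stable
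finite \emph{scheme} of length at most $(6n-4)^m$ (Remark~\ref{rmk:cactus}).

The formula also makes every determinantal bound multiplicative. For example,
the small Coppersmith--Winograd tensor $\mathrm{cw}_2$ has $E(\mathrm{cw}_2)=4$,
whereas $\AR(\mathrm{cw}_2)=3$ would give $\omega=2$~\cite{cw}. An algorithm for
multiplying matrices of size $M=2^m$ that treats the $m$ binary digits of the
indices symmetrically needs $\Omega(M^{2.58})$ multiplications
(Corollary~\ref{cor:mm}). The limit need not be an integer: every
$3\times3\times3$ tensor of border rank $5$ has
$E(T)=9\cdot2^{-8/9}=4.860\ldots$ (Example~\ref{ex:odd}).

The proof has three parts. A count of conditions produces a form of degree about
$n^3$ whose degree in every rank-one direction is less than $15n$. Next,
Bochert's argument on permutation groups~\cite{bochert} shows that a rank-one
tensor in~\eqref{eq:ident} with a small orbit is symmetric in large blocks of
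positions, and we deduce that a power of $\Phi$ annihilates it. The matching
upper bound follows by linear duality.

Several of these ideas have precedents. Lower bounds under symmetry assumptions
were proved for the permanent by Landsberg and Ressayre~\cite{lr} and by Dawar
and Wilsenach~\cite{dw}; the latter also exploit the structure of subgroups of
small index. Decompositions of matrix multiplication with symmetry are studied
in~\cite{bilr}. Kumar and Volk~\cite{kv} obtain equations of polynomial degree
for $\sigma_r$ by counting dimensions. Entropies of supports appear in
Strassen's support functionals~\cite{str91}. The closest work on the side of
upper bounds is that of Christandl, Gesmundo and Jensen~\cite{cgj}, who
decompose tensor powers using lines that meet a secant variety several times,
and that of~\cite{km,chnvz}, which connects asymptotic rank with equations
through the polynomial growth of $\dim S^mW$. We use that growth in the same
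way.

In \S\ref{sec:entropy} we develop the invariant $E(T)$ and compute it in
examples. In \S\ref{sec:mult} we construct the equations of high multiplicity.
In \S\ref{sec:orbits} we study rank-one tensors with small orbits. The main
theorem and its consequences for algorithms are proved in \S\ref{sec:main}.

\begin{remark}
We work over $\CC$ throughout, and logarithms are natural. Characteristic zero
is used for polarization and for averaging over $\Sm$.
\end{remark}

\section{The entropy of a tensor}\label{sec:entropy}

For a nonzero vector $\alpha$ with nonnegative entries and sum $|\alpha|$, put
\[
\Ent(\alpha)=\sum_j\frac{\alpha_j}{|\alpha|}\log\frac{|\alpha|}{\alpha_j},
\]
where zero entries contribute nothing, and put $\Ent(0)=0$. We use three
standard properties of entropy: the chain rule, the inequality
$\Ent(\alpha)\geq\Ent(\beta)$ when $\beta$ majorizes $\alpha$, and concavity in
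the form
\begin{equation}\label{eq:concave}
|\alpha+\beta|\Ent(\alpha+\beta)\geq|\alpha|\Ent(\alpha)+|\beta|\Ent(\beta).
\end{equation}

\begin{defn}\label{def:entropy}
Let $\Phi$ be a nonzero form on $W$. A vector $\alpha\in\NN^s$ \defi{occurs} in
$\Phi$ if, for some $x_1,\dots,x_s\in X$, the coefficient of $t^\alpha$ in
$\Phi(t_1x_1+\dots+t_sx_s)$ is nonzero. We let $h(\Phi)$ be the minimum of
$\Ent(\alpha)$ over all $s$ and all $\alpha$ that occur in $\Phi$. For $T\neq0$,
we let $h(T)$ be the supremum of $h(\Phi)$ over the forms of positive degree with
$\Phi(T)\neq0$, and we put $E(T)=e^{h(T)}$.
\end{defn}

Some $\alpha$ occurs because $X$ spans $W$, and the minimum exists because
$\deg\Phi$ has finitely many partitions. If $\Phi$ has degree $D$, we write
$\widetilde\Phi\colon W^{\otimes D}\to\CC$ for its polarization, the symmetric
linear functional with $\widetilde\Phi(w^{\otimes D})=\Phi(w)$. Then $\alpha$
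occurs in $\Phi$ if and only if $|\alpha|=D$ and
\begin{equation}\label{eq:polar}
\widetilde\Phi\bigl(x_1^{\otimes\alpha_1}\otimes\cdots\otimes
x_s^{\otimes\alpha_s}\bigr)\neq0
\quad\text{for some }x_1,\dots,x_s\in X.
\end{equation}

\begin{defn}
A form $\Phi$ has \defi{width} at most $k$ if $\partial_x^{k+1}\Phi=0$ for all
$x\in X$. Equivalently, $\Phi(w+tx)$ has degree at most $k$ in $t$ for all
$w\in W$ and $x\in X$.
\end{defn}

By homogeneity, a form of degree $D$ has width at most $k$ exactly when it
vanishes to order at least $D-k$ along $X$. The forms of width one make up the
prolongations of the space of quadrics through $X$, a familiar source of
equations for secant varieties~\cite{ss}.

\begin{lemma}\label{lem:basic}
Let $\Phi$ and $\Psi$ be nonzero forms on $W$.
\begin{enumerate}
\item Every vector that occurs in $\Phi\Psi$ is the sum of one that occurs in
$\Phi$ and one that occurs in~$\Psi$.
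\item The form $\Phi$ vanishes on $\sigma_r$ if and only if every vector that
occurs in it has more than $r$ nonzero entries. In particular,
$E(T)\leq\BR(T)$.
\item If $\Phi$ has degree $D\geq1$ and width at most $k$, then
$h(\Phi)\geq\log(D/k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows by multiplying the two expansions. For the second,
a vector with at most $r$ nonzero entries occurs exactly when $\Phi$ is nonzero
on some sum of $r$ elements of $X$. Such a vector has entropy at most $\log r$.
For the third, if $\alpha$ occurs in $\Phi$, then every $\alpha_j$ is at most
$k$, so each logarithm in the definition of $\Ent(\alpha)$ is at least
$\log(D/k)$.
\end{proof}

\begin{prop}\label{prop:flat}
Let $L$ be a linear map from $W$ to a space of matrices, with
$\rank L(x)\leq k$ for all $x\in X$. If $\rank L(T)=D\geq1$, then some form of
degree $D$ and width at most $k$ is nonzero at $T$. Hence $E(T)\geq D/k$.
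\end{prop}

\begin{proof}
Take a $D\times D$ minor of $L$ that is nonzero at $T$, and note that
$\det(A+tB)$ has degree at most $\rank B$ in $t$.
\end{proof}

\begin{example}\label{ex:nets}
On a tensor of rank one, the matrices $\psi_0$ and $\psi_1$ of~\eqref{eq:psi}
have ranks $1$ and~$2$. Suppose that $T$ has symmetric slices and partially
symmetric border rank $r$, with $1\leq r\leq 6$. Since $\psi_1$ is then
skew-symmetric, $s=\max(\rank\psi_0,\frac12\rank\psi_1)$ is an integer, and
$s\leq E(T)\leq\BR(T)\leq r$. If $s<r$, then $s\leq5$, and the main theorem
of~\cite{ceo} gives the contradiction $r\leq s$. Thus $E(T)=r$.
\end{example}

\begin{example}\label{ex:cw}
For $q\geq2$, the small Coppersmith--Winograd tensor
\[
\mathrm{cw}_q=\sum_{j=1}^q
(e_0\otimes e_j\otimes e_j+e_j\otimes e_0\otimes e_j+e_j\otimes e_j\otimes e_0)
\]
has border rank at most $q+2$~\cite{cw}. Its space of slices contains
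\[
A_2=e_0e_1^t+e_1e_0^t,\qquad A_3=e_0e_2^t+e_2e_0^t,\qquad
A_1=A_2+\sum_{j=1}^qe_je_j^t.
\]
Here $A_1$ is invertible and $A_2A_1^{-1}A_3=(e_0-e_1)e_2^t$. Taking a Schur
complement gives
\[
\rank\psi_1=2(q+1)+\rank(A_3A_1^{-1}A_2-A_2A_1^{-1}A_3)=2(q+2).
\]
Therefore $E(\mathrm{cw}_q)=q+2$.
\end{example}

Equations that are not determinantal also contribute to $E(T)$, however large
their degree.

\begin{prop}\label{prop:strict}
Let $r\geq1$ be an integer. Suppose that some form $\Delta$ of degree $d\geq1$
and width at most $d/r$ is nonzero at $T$. If $\BR(T)>r$, then $E(T)>r$.
\end{prop}

\begin{proof}
Choose a form $\Theta$, of degree $D$ say, that vanishes on $\sigma_r$ but not
at $T$. Let $\Phi=\Delta^\ell\Theta$, and let $M=\ell d+D$ be its degree. By
Lemma~\ref{lem:basic}, a vector $\alpha$ that occurs in $\Phi$ has at least
$r+1$ nonzero entries, and all its entries are at most $u=M/r+D$. The sum of its
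$r$ largest entries is therefore at most $M-1$. For large $\ell$, it follows that
$\alpha$ is majorized by
\[
\beta=(\underbrace{u,\dots,u}_{r-1},\ M-1-(r-1)u,\ 1,\ 0,\dots,0).
\]
The first $r$ entries of $\beta/M$ equal $1/r+O(1/M)$ as $\ell\to\infty$, so
\[
h(\Phi)\geq\Ent(\beta)=\log r+\frac{\log M}{M}+O\Bigl(\frac1M\Bigr).
\]
This exceeds $\log r$ when $\ell$ is large.
\end{proof}

\begin{example}\label{ex:odd}
Let $W=\CC^3\otimes\CC^n\otimes\CC^n$ with $n\geq3$ odd, and put $r=(3n-1)/2$.
Strassen showed that $\sigma_r$ is the hypersurface defined by
$\Delta=\det\psi_1$~\cite[\S4]{str83}. We claim that every $T\notin\sigma_r$ has
\[
E(T)=\frac{3n}{2}\cdot2^{1/(3n)}.
\]
The right side is $e^{\Ent(\beta)}$ for $\beta=(2,\dots,2,1)\in\NN^{r+1}$. Since
$\Delta$ has degree $3n$ and width at most $2$, every vector that occurs in it is
majorized by $\beta$. This gives the lower bound.

For the upper bound, we first note that $\Delta$ is irreducible. Indeed,
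$\sigma_r$ is irreducible, so $\Delta$ is a power of an irreducible form. The
exponent is odd because $3n$ is odd, and it is at most $2$ because of the width.
Now write an arbitrary nonzero form of degree $D\geq1$ as $\Phi=\Delta^\mu\Psi$,
where $\Psi$ does not vanish on $\sigma_r$. Substitute
$t_1x_1+\dots+t_{r+1}x_{r+1}$, with the $x_j\in X$ general. The differential of
$\Delta$ is nonzero at a general point of $\sigma_r$, and $X$ spans $W$, so
$t_{r+1}$ divides the image of $\Delta$ exactly once. It does not divide the
image of $\Psi$. Hence some $\alpha\in\NN^{r+1}$ with $\alpha_{r+1}=\mu$ occurs
in $\Phi$. With $\delta=\mu/D\leq1/(3n)$, we obtain
\[
h(\Phi)\leq\delta\log\frac1\delta+(1-\delta)\log\frac{r}{1-\delta}.
\]
The right side is increasing for $\delta\leq1/(r+1)$, and it equals
$\Ent(\beta)$ at $\delta=1/(3n)$.
\end{example}

\section{Equations of high multiplicity along the Segre variety}\label{sec:mult}

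For $n\times n\times n$ tensors, the ratio $D/k$ in
Proposition~\ref{prop:flat} is always less than $2n$~\cite[Thm.~1.2]{lovitz}.
Lemma~\ref{lem:basic} uses only the degree and the width of a form, and for
arbitrary forms the ratio can be much larger.

\begin{lemma}\label{lem:count}
Let $D\geq q\geq2$ be integers such that
\begin{equation}\label{eq:count}
\prod_{i=1}^p\binom{n_i+q-1}{q}<\Bigl(1+\frac{N-1}{D}\Bigr)^q.
\end{equation}
Then there is a nonzero form on $W$ of degree $D$ and width at most $q-1$.
\end{lemma}

\begin{proof}
The operator $\partial_x^q$, for $x=v_1\otimes\cdots\otimes v_p$, is homogeneous
of degree $q$ in each $v_i$. These operators therefore span a space of dimension
at most the left side of~\eqref{eq:count}. Each of them imposes at most
$\dim S^{D-q}W^*$ linear conditions on $S^DW^*$. Since
\[
\frac{\dim S^DW^*}{\dim S^{D-q}W^*}=\prod_{j=D-q+1}^D\frac{N-1+j}{j}
\geq\Bigl(1+\frac{N-1}{D}\Bigr)^q,
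\]
there are fewer conditions than unknowns.
\end{proof}

Width does not increase under differentiation, and this lets us pass from
general tensors to tensors with small entries. The next lemma is a case of the
Schwartz--Zippel lemma with multiplicities~\cite{dkss}.

\begin{lemma}\label{lem:01}
Let $P\in\CC[y_1,\dots,y_N]$ be nonzero of degree at most $D$. Then some partial
derivative of $P$ of order at most $D/2$ is nonzero at some point of
$\{0,1\}^N$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $P_1y_1^d$ be the
leading term of $P$ as a polynomial in $y_1$, so that $\deg P_1\leq D-d$. Choose
a derivative $\partial$ in $y_2,\dots,y_N$, of order at most $(D-d)/2$, and a
point $a\in\{0,1\}^{N-1}$ with $(\partial P_1)(a)\neq0$. Then
$(\partial P)(y_1,a)$ is a nonzero polynomial of degree $d$. It vanishes to order
at most $d/2$ at one of the points $0$ and $1$.
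\end{proof}

\begin{prop}\label{prop:general}
Put
\[
f=\frac{n_1\cdots n_p}{7\lceil\log p\rceil(n_1+\dots+n_p)}.
\]
Then $E(T)\geq f$ for all $T$ in a nonempty Zariski open subset of $W$, and
$E(T)\geq f/2$ for some $T$ with entries in $\{0,1\}$. For
$W=\CC^n\otimes\CC^n\otimes\CC^n$, both statements hold with $f=n^2/17$.
\end{prop}

\begin{proof}
It suffices to find a nonzero form $\Phi$ of degree $D\geq1$ and width at most
$k$, with $D/k\geq f$. The first statement then follows from
Lemma~\ref{lem:basic}. For the second, Lemma~\ref{lem:01} gives a derivative of
$\Phi$ that is nonzero at a tensor with entries in $\{0,1\}$. This derivative is
a form of degree at least $D/2$ and width at most $k$. In both cases below we
use the estimate
\[
\binom{n_i+q-1}{q}\leq\binom{n_i+q}{n_i}
\leq\Bigl(\frac{e(n_i+q)}{n_i}\Bigr)^{n_i}.
\]

For the general format, put $\nu=\sum n_i$ and $\beta=\lceil\log p\rceil\geq2$,
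and take $q=\beta\nu$ and $D=\lfloor(N-1)/7\rfloor$. Then $f\leq(D+1)/q$. If
$D<q$, then $f\leq1$ and a linear form suffices, so assume $D\geq q$. By the
weighted inequality of arithmetic and geometric means, the left side
of~\eqref{eq:count} is at most $(e(1+p\beta))^\nu$. We have
\[
e(1+p\beta)\leq e^{\beta+1}(1+\beta)<8^\beta\qquad\text{for }\beta\geq2,
\]
while the right side of~\eqref{eq:count} is at least $8^{\beta\nu}$. Thus
Lemma~\ref{lem:count} applies, and $D/(q-1)\geq(D+1)/q\geq f$.

Now let $W=\CC^n\otimes\CC^n\otimes\CC^n$. If $n\leq5$, take the determinant of
a slice, which has degree $n\geq n^2/17$ and width $1$. If $n\geq6$, take
$q=15n$ and $D=\lfloor15(n^3-1)/17\rfloor$, so that $D\geq q$. The left side
of~\eqref{eq:count} is at most $(16e)^{3n}$, and the right side is at least
$(32/15)^{15n}$. Since $16e<44<(32/15)^5$, Lemma~\ref{lem:count} applies.
Finally,
\[
D\geq\frac{15n^3-31}{17}\geq\frac{n^2}{17}(15n-1)=\frac{n^2}{17}(q-1).\qedhere
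\]
\end{proof}

\section{Rank-one tensors with small orbits}\label{sec:orbits}

We first show that the order of a permutation group is controlled by the large
alternating groups that it contains. The treatment of the group $K$ below is
Bochert's argument~\cite{bochert}; see also~\cite[Thm.~3.3B]{dixon}.

\begin{lemma}\label{lem:group}
Let $G$ be a subgroup of $\Sm$. There is a partition
$\{1,\dots,m\}=B_0\sqcup B_1\sqcup\dots\sqcup B_s$, where $B_0$ may be empty and
$s$ may be zero, whose part sizes $b_j=|B_j|$ have the following properties.
\begin{enumerate}
\item For $j\geq1$, we have $b_j>\sqrt m$, and $G$ contains the group
$\Alt(B_j)$ of even permutations supported on $B_j$.
\item $|G|\leq m^{5b_0/6+\sqrt m}\,b_1!\cdots b_s!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the normal subgroup of $G$ generated by all $3$-cycles in $G$. Let $Y$
be its set of fixed points, and let $C_1,\dots,C_c$ be its other orbits. Each
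$C_i$ has at least three elements. A transitive group generated by $3$-cycles is
alternating, so the $3$-cycles of $G$ supported on $C_i$ generate $\Alt(C_i)$.

The group $G$ preserves $Y$ and permutes the $C_i$. Its image in the symmetric
group of $C_1\cup\dots\cup C_c$ thus has order at most
$c!\prod_i|C_i|!\leq\prod_i(m\,|C_i|!)$. The kernel $K$ acts faithfully on $Y$
and contains no $3$-cycle.

Call a subset of $Y$ a base if its pointwise stabilizer in $K$ is trivial, and
let $A$ be a base of least size. We claim that $|A|\leq|Y|/2$. Otherwise
$Y\setminus A$ is not a base, so some $g\neq1$ in $K$ is supported in $A$. Let
$a$ be a point moved by $g$. Since $A\setminus\{a\}$ is not a base, some
$g'\neq1$ in $K$ fixes it pointwise, and $g'$ must move $a$. The supports of $g$
and $g'$ then meet in exactly one point. Their commutator is therefore a
$3$-cycle, which is a contradiction. An element of $K$ is determined by its
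values on $A$, so $|K|\leq m^{|Y|/2}$ and
\[
|G|\leq m^{|Y|/2}\prod_{i=1}^c\bigl(m\,|C_i|!\bigr).
\]

Let $B_1,\dots,B_s$ be the $C_i$ of size greater than $\sqrt m$, so that
$s\leq\sqrt m$. Let $B_0$ be the union of $Y$ and the remaining $C_i$. Each
remaining $C_i$ has $3\leq|C_i|\leq\sqrt m$, and so
$m\,|C_i|!\leq m^{|C_i|/3}m^{|C_i|/2}=m^{5|C_i|/6}$. The bound follows.
\end{proof}

The next proposition is the link between equations on $W$ and decompositions of
Kronecker powers. The vectors $z_i$ in its statement are arbitrary elements of
$V_i^{\otimes m}$, and need not be products.

\begin{prop}\label{prop:orbit}
Let $\Phi$ be a form of degree $D\geq1$ with $\Phi(T)\neq0$, and let
$m\geq\max(16,n_1^2,\dots,n_p^2)$. There is a linear functional $\Lambda$ on
$W^{\otimes m}$, with $\Lambda(T^{\otimes m})\neq0$, that has the following
property. If $z=z_1\otimes\cdots\otimes z_p$ with $z_i\in V_i^{\otimes m}$, and
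if $\Lambda(z)\neq0$, then the orbit of the projective point $[z]$ satisfies
\begin{equation}\label{eq:orbit}
\log\bigl|\Sm\cdot[z]\bigr|\geq(m-D)h(\Phi)-Dm^{5/6}-2\sqrt m\log(em).
\end{equation}
\end{prop}

\begin{proof}
Put $\ell=\lfloor m/D\rfloor$, and choose a linear form $\lambda$ with
$\lambda(T)\neq0$. Let $\Psi=\Phi^\ell\lambda^{m-\ell D}$ and
$\Lambda=\widetilde\Psi$. Then $\Lambda(T^{\otimes m})=\Psi(T)\neq0$. Suppose
that $\Lambda(z)\neq0$. Let $G$ be the stabilizer of $[z]$, and let
$B_0,\dots,B_s$ be given by Lemma~\ref{lem:group}.

Our first step is to show that the vector
\[
\alpha=(\underbrace{1,\dots,1}_{b_0},b_1,\dots,b_s)
\]
occurs in $\Psi$. The group $G$ preserves each line $\CC z_i$. For $j\geq1$ we
have $b_j\geq5$, so $\Alt(B_j)$ has no nontrivial characters, and it fixes $z_i$.
If $\tau$ is a transposition in $B_j$, then $z_i-\tau z_i$ is alternating in the
positions indexed by $B_j$. It is zero, because $b_j>n_i$. Hence $z_i$ is
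symmetric in the positions $B_j$ for each $j\geq1$.

Symmetric tensors are spanned by powers. So each $z_i$ is a linear combination of
products $v_1\otimes\cdots\otimes v_m$ in which $v_a$ is constant for $a$ in each
of $B_1,\dots,B_s$. We expand $z_1\otimes\cdots\otimes z_p$ and regroup the
factors by~\eqref{eq:ident}. This writes $z$ as a linear combination of products
$x_1\otimes\cdots\otimes x_m$, where $x_a\in X$ is constant for $a$ in each of
$B_1,\dots,B_s$. The symmetric functional $\Lambda$ is nonzero on one of these
products, so $\alpha$ occurs in $\Psi$ by~\eqref{eq:polar}.

Our second step is to bound the entropy of $b=(b_0,b_1,\dots,b_s)$. By
Lemma~\ref{lem:basic}, we can write
$\alpha=\alpha^{(1)}+\dots+\alpha^{(\ell)}+\gamma$, where each $\alpha^{(i)}$
occurs in $\Phi$ and $\gamma$ has nonnegative entries. Let
$b^{(i)}=(b^{(i)}_0,\dots,b^{(i)}_s)$ be obtained from $\alpha^{(i)}$ by
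replacing its first $b_0$ entries by their sum. Since $\alpha^{(i)}$ has at most
$D$ nonzero entries, the chain rule gives
\[
D\,h(\Phi)\leq D\Ent(\alpha^{(i)})\leq D\Ent(b^{(i)})+b^{(i)}_0\log D.
\]
The vector $b-\sum_ib^{(i)}$ has nonnegative entries. Summing over $i$ and
applying~\eqref{eq:concave}, we get
\begin{equation}\label{eq:ent}
(m-D)h(\Phi)\leq\ell D\,h(\Phi)\leq m\Ent(b)+b_0\log D.
\end{equation}

Our last step is to count the orbit. From $m!\geq(m/e)^m$ and
$b_j!\leq em(b_j/e)^{b_j}$ we obtain
\[
\log\frac{m!}{b_1!\cdots b_s!}\geq m\Ent(b)+b_0\log\frac{b_0}{e}-s\log(em).
\]
Together with Lemma~\ref{lem:group}, the inequality $s\leq\sqrt m$,
and~\eqref{eq:ent}, this gives
\[
\log\frac{m!}{|G|}\geq(m-D)h(\Phi)+b_0\log\frac{b_0}{eDm^{5/6}}
-2\sqrt m\log(em).
\]
For $c>0$, the function $y\log(y/(ec))$ on $y\geq0$ has minimum $-c$. Taking
$c=Dm^{5/6}$ proves~\eqref{eq:orbit}.
\end{proof}

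\section{Invariant decompositions of Kronecker powers}\label{sec:main}

We can now determine the growth of the invariant rank, for tensors of any order.

\begin{thm}\label{thm:main}
Let $T\in W$ be nonzero.
\begin{enumerate}
\item Both $\Ri_m(T)^{1/m}$ and $\BRi_m(T)^{1/m}$ converge to $E(T)$.
\item If $T$ is general, then
\[
E(T)\geq\frac{n_1\cdots n_p}{7\lceil\log p\rceil(n_1+\dots+n_p)},
\]
and $E(T)\geq n^2/17$ in the format $n\times n\times n$. Half of each bound is
reached or exceeded by some tensor with entries in $\{0,1\}$.
\item Let $r$ be the largest rank of an ordinary flattening of $T$. Then
$E(T)\geq r$, with equality if and only if $\BR(T)=r$.
\end{enumerate}
\end{thm}

The one missing ingredient is the upper bound, which holds for each $m$.

\begin{lemma}\label{lem:upper}
For every $m\geq1$, we have $\Ri_m(T)\leq\binom{N+m-1}{m}E(T)^m$.
\end{lemma}

\begin{proof}
Let $U\subseteq S^mW\subseteq W^{\otimes m}$ be the span of the symmetrizations
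of the tensors
\begin{equation}\label{eq:products}
x_1^{\otimes\alpha_1}\otimes\cdots\otimes x_s^{\otimes\alpha_s},
\qquad x_j\in X\setminus\{0\},\quad|\alpha|=m,\quad\Ent(\alpha)\leq h(T).
\end{equation}
Suppose that $T^{\otimes m}\notin U$. Then there is a form $\Psi$ of degree $m$
with $\Psi(T)\neq0$ whose polarization vanishes on $U$. By~\eqref{eq:polar}, no
$\alpha$ with $\Ent(\alpha)\leq h(T)$ occurs in $\Psi$. Thus $h(\Psi)>h(T)$,
contrary to the definition of $h(T)$.

So $T^{\otimes m}$ is a linear combination of at most $\dim S^mW$
symmetrizations of tensors~\eqref{eq:products}. Each of these tensors has rank
one in~\eqref{eq:ident}, and its orbit has size at most
\[
\frac{m!}{\alpha_1!\cdots\alpha_s!}\leq e^{m\Ent(\alpha)}\leq E(T)^m.
\]
The union of these orbits is a stable set whose span contains
$T^{\boxtimes m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a form $\Phi$ of positive degree with $\Phi(T)\neq0$. Let $m$ be large, and
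let $\Lambda$ be given by Proposition~\ref{prop:orbit}. Suppose that $\log r$ is
smaller than the right side of~\eqref{eq:orbit}. A point of a stable set of size
at most $r$ has an orbit of size at most $r$, so $\Lambda$ vanishes on it. Hence
the spans of all such sets lie in the hyperplane $\ker\Lambda$. This hyperplane
is closed and does not contain $T^{\boxtimes m}$, so $\BRi_m(T)>r$. It follows
that
\[
\liminf_{m\to\infty}\frac1m\log\BRi_m(T)\geq h(\Phi).
\]
We take the supremum over $\Phi$. Since $\BRi_m(T)\leq\Ri_m(T)$, and since the
binomial coefficient in Lemma~\ref{lem:upper} is a polynomial in $m$, this
proves~(1).

Part (2) is Proposition~\ref{prop:general}. For (3), an ordinary flattening has
rank at most one on $X$. Proposition~\ref{prop:flat} thus gives a form of degree
$r$ and width one that is nonzero at $T$, and so $r\leq E(T)\leq\BR(T)$. If
$\BR(T)>r$, then $E(T)>r$ by Proposition~\ref{prop:strict}.
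\end{proof}

\begin{remark}\label{rmk:product}
The tensors~\eqref{eq:products} are products in all $pm$ factors. Hence $E(T)$
also bounds the growth of the rank of $T^{\otimes m}$ as a tensor of order $pm$,
which is the quantity studied in~\cite{cgj}. By Theorem~\ref{thm:main},
invariant decompositions gain only a subexponential factor when the $pm$ factors
are merged into $p$.
\end{remark}

\begin{remark}\label{rmk:cactus}
Every $T\in\CC^n\otimes\CC^n\otimes\CC^n$ lies in the span of a finite subscheme
$Z$ of the Segre variety of length at most $6n-4$; see~\cite{buc}. One can take
the local scheme apolar to the dehomogenization of $T$, which is a polynomial of
degree at most $3$ in $3n-3$ variables. The product $Z^m$ is then an
$\Sm$-stable subscheme of the Segre variety of~\eqref{eq:ident}, of length at
most $(6n-4)^m$, whose span contains $T^{\boxtimes m}$. So for large $n$, no
argument that also applies to stable finite schemes can give the growth rate in
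Theorem~\ref{thm:main}(2).
\end{remark}

We now translate the theorem into a statement about algorithms. Let $p=3$, and
regard $T^{\boxtimes m}$ as a bilinear map whose inputs are the coordinates on
the duals of $V_1^{\otimes m}$ and $V_2^{\otimes m}$. Consider division-free
arithmetic circuits in which linear combinations are free and each
multiplication has two arguments. We call such a circuit \defi{invariant} if the
set of pairs $\{u,v\}$ of polynomials that it multiplies is stable under $\Sm$.
This holds whenever each permutation of the inputs by $\Sm$ extends to an
automorphism of the circuit, which is the notion of symmetry used in~\cite{dw}.

\begin{cor}\label{cor:circuit}
An invariant circuit for $T^{\boxtimes m}$ has at least $\Ri_m(T)/2$
multiplications. Consequently, for every $\varepsilon>0$ there are an $n\geq2$
and an $n\times n\times n$ tensor $T$ with entries in $\{0,1\}$ such that
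invariant circuits for $T^{\boxtimes m}$, which has side $M=n^m$, need
$\Omega(M^{2-\varepsilon})$ multiplications.
\end{cor}

\begin{proof}
Write $u_{ij}$ for the part of $u$ of bidegree $(i,j)$. Then
\[
(uv)_{11}=u_{00}v_{11}+v_{00}u_{11}+u_{10}v_{01}+v_{10}u_{01}.
\]
Let $P$ be the set of lines in $V_1^{\otimes m}\otimes V_2^{\otimes m}$ spanned
by the nonzero products $u_{10}v_{01}$ and $v_{10}u_{01}$, as $\{u,v\}$ runs over
the multiplications. This set is stable, and it has at most two elements for each
multiplication. By induction on the circuit, the part of bidegree $(1,1)$ of
every polynomial computed lies in the sum of these lines. Thus
$T^{\boxtimes m}$ lies in the image of the equivariant map
\[
\bigoplus_{L\in P}L\otimes V_3^{\otimes m}\longrightarrow W^{\otimes m}.
\]
Averaging gives an invariant preimage. Its nonzero components form a stable set
of at most $|P|$ rank-one tensors with sum $T^{\boxtimes m}$. For the last
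statement, choose $n$ with $n^{\varepsilon}>34$ and apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:mm}
Fix $a\geq2$, let $M=a^m$, and let $\Sm$ permute the base-$a$ digits of all row
and column indices simultaneously. An invariant circuit for the product of two
$M\times M$ matrices has at least $M^{\log_a(2a^2-a)-o(1)}$ multiplications. For
$a=2$, this is $\Omega(M^{2.58})$.
\end{cor}

\begin{proof}
The tensor in question is $T^{\boxtimes m}$, where $T$ is $a\times a$ matrix
multiplication. Landsberg and Ottaviani~\cite{lo} construct a Koszul flattening
that has rank $a^2\binom{2a-1}{a-1}$ on $T$ and rank at most $\binom{2a-2}{a-1}$
on $X$. By Proposition~\ref{prop:flat}, $E(T)\geq2a^2-a$. We conclude by
Theorem~\ref{thm:main} and Corollary~\ref{cor:circuit}, noting that
$\log_26>2.58$.
\end{proof}

Finally, the hypothesis of invariance cannot be removed from
Theorem~\ref{thm:main}.

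\begin{example}\label{ex:gap}
Let $T$ be a general $n\times n\times n$ tensor with $n\geq290$. By
\cite{str88,openai},
\[
\AR(T)\leq n^{3/2}<n^2/17\leq E(T).
\]
Hence the shortest decompositions of $T^{\boxtimes m}$ are exponentially shorter
than all invariant ones. On the other hand, Lemmas~\ref{lem:basic}
and~\ref{lem:upper} give $\AR\leq E\leq\BR$ for all tensors. Applying this to
Kronecker powers, we find that
\[
\AR(T)=\lim_{k\to\infty}E(T^{\boxtimes k})^{1/k}.
\]
The asymptotic rank is thus recovered by requiring symmetry only between blocks
of $k$ copies of $T$ and letting $k$ grow.
\end{example}

\end{document}
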